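\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\YD}{Y{\to}\Delta}
\newcommand{\DY}{\Delta{\to}Y}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\tri}{tri}

\title{Instance-Optimal Electrical Reduction of Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every connected planar graph can be reduced to a single vertex by \emph{electrical transformations}. We determine how many are needed, up to an absolute constant factor, for \emph{every} planar graph. The answer is the number of edges plus the work of \emph{Gaussian elimination} on the graph under the best pivot order. The upper bound uses only facial transformations, while the lower bound allows all transformations, including those that destroy planarity. Thus leaving the plane never saves more than a constant factor on any input, and a reduction within a constant factor of the shortest can be found in polynomial time. For non-planar graphs we prove the same lower bound up to a logarithmic factor.
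\end{abstract}

\section{Introduction}

A resistor network can be simplified by three pairs of local rules:
\begin{itemize}\itemsep0pt
\item \emph{Degree-one reductions}: Remove a leaf, or remove a loop.
\item \emph{Series-parallel reductions}: Suppress a vertex of degree $2$, or merge two parallel edges.
\item \emph{$\YD$ and $\DY$ transformations}: Exchange a vertex of degree $3$ for a triangle on its neighbors, or the other way around.
\end{itemize}
Together with their inverses, these rules are the \emph{electrical transformations}. They go back to Kennelly~\cite{Ken}. They reduce every connected planar graph to one vertex, as Steinitz showed~\cite{Ste}, and every two-terminal planar network to one edge~\cite{Epi,Tru,FP}.

Earlier work on the length of such reductions concerns the worst case over $n$-vertex graphs. The classical upper bound is $O(n^2)$. Aranguri, Chang, and Fridman~\cite{ACF} improved it to $O(n^{3/2})$, as conjectured by Feo and Provan~\cite{FP}. Chang and Erickson~\cite{CE} proved an $\Omega(n^{3/2})$ lower bound for \emph{facial} transformations, and Chang, Cossarini, and Erickson~\cite{CCE} extended it to all transformations that preserve planarity. The latter authors asked whether non-planar transformations can speed up the reduction of planar graphs, and whether anything can be proved about non-planar graphs.

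There is another classical way to simplify a network. Gaussian elimination removes a vertex of any degree $d$ and joins its neighbors pairwise, at a cost of about $d^2$ operations. Let $W(G)$ be the total cost under the best order. Nested dissection gives $W(G)=O(n^{3/2})$ for planar graphs~\cite{Geo,LRT}, and grids attain this bound~\cite{HMR}. So the two methods have the same worst case.

We prove that they agree on every input. Let $X(G)$ and $X_f(G)$ be the least numbers of arbitrary and of facial transformations that reduce $G$ to a vertex. Our main result (Theorem~\ref{T:main}) is that every connected plane graph with $m\ge1$ edges satisfies
\[
 X(G)\;\asymp\;X_f(G)\;\asymp\;m+W(G)\;\asymp\;m+\sum_{t=1,2,4,\dots}t^3\,\nu_t(G).
\]
Here $\asymp$ means equality up to absolute constant factors, and $\nu_t(G)$ is the largest number of disjoint subgraphs of branchwidth at least $t$. Informally, each $t\times t$ grid minor costs $t^3$ steps, the costs at different scales add up even when the grids overlap, and there is no other obstacle. In particular, non-planar transformations never save more than a constant factor on any planar graph.

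Section~\ref{S:packing} relates $W(G)$ to the numbers $\nu_t(G)$. In Section~\ref{S:upper} we turn any elimination order of a triangulation into a facial reduction of comparable length. The main idea is to \emph{enlarge} the graph repeatedly during the reduction, so that each processed region looks like a grid. A lemma of Truemper~\cite{Tru} makes these enlargements free.

In Section~\ref{S:volume} we prove the lower bound for facial transformations. We view a reduction as a three-dimensional filling of the sphere. Each grid of side $t$ forces volume $\Omega(t^3)$ at depth $\Theta(t)$, so distant scales cannot share their volume. Section~\ref{S:arbitrary} extends this bound to arbitrary transformations. It also shows that $X(G)=\Omega(W(G)/\log n)$ for all graphs, planar or not. We do not obtain an upper bound for non-planar graphs.

\section{Background}

\subsection{Transformations and minors}

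The graphs that we transform are connected and may have loops and parallel edges. Plane graphs are drawn on the sphere. As in the medial formulation of~\cite{CCE}, a $\Delta$ or a $Y$ has three distinct edges, but its three outer vertices may coincide. A transformation of a plane graph is \emph{facial} if any loop, parallel pair, or triangle that it removes or creates bounds a face. A \emph{reduction} is a sequence of transformations ending in a single vertex without edges. If $G$ has no reduction, then $X(G)=\infty$. Clearly $m\le X(G)\le X_f(G)$.

\begin{lemma}[Minor Lemma~\cite{Tru,CE,CCE}]\label{L:minor}
Suppose one transformation turns $G$ into $G'$, and $H$ is a connected minor of $G$. Then at most one transformation turns $H$ into a minor of $G'$. The same holds for facial transformations and plane minors. Hence $X(H)\le X(G)$, and $X_f(H)\le X_f(G)$ in the plane case.
\end{lemma}

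We recall the reason. It suffices to delete or contract one edge $e$. If the transformation adds an edge, then $H$ is already a minor of $G'$. If it does not involve $e$, apply it to $H$. Otherwise $H$ is a minor of $G'$, or becomes one after a single degree-one or series-parallel reduction. This simulation takes polynomial time per step.

The graph $K_6$ has no reduction~\cite{ACGP}, so graphs with $X(G)<\infty$ have no $K_6$ minor.

\subsection{Elimination and width}

Loops and parallel edges are ignored in this subsection. To \emph{eliminate} a vertex $v$, make its remaining neighbors pairwise adjacent and delete $v$. Let $d(v)$ be one more than the number of these neighbors. The \emph{work} $W(G)$ is the minimum of $\sum_v d(v)^2$ over all elimination orders.

Adding to $G$ all edges created by an order gives a chordal graph, the \emph{fill graph}. Conversely, a chordal graph has an order that creates no edges, and this order can be chosen to end with any given clique~\cite{RTL}. Let $\tri(H)$ count the ordered triples of vertices of $H$ that are pairwise equal or adjacent. For a fill graph this number is $\sum_v\bigl(d(v)^3-(d(v)-1)^3\bigr)$. Therefore
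\begin{equation}\label{E:tri}
 W(G)\;\le\;\min\{\tri(H): H\supseteq G\text{ chordal}\}\;\le\;3W(G).
\end{equation}

Let $\beta(G)$ be the maximum of $1$ and the branchwidth of $G$, and let $\tw(G)$ be the treewidth. We use the following known facts.
\begin{itemize}\itemsep0pt
\item $\beta$ is minor-monotone, and $\beta(G)\le\tw(G)+1\le2\beta(G)$ \cite{RS}. The $\ell\times\ell$ grid has treewidth $\ell$ for $\ell\ge2$.
\item For planar $G$, both $\beta(G)$ and a tree decomposition with bags of size at most $2\beta(G)$ can be computed in polynomial time~\cite{ST}. This is our only reason to prefer branchwidth.
\item A $K_6$-minor-free graph of treewidth $w$ has a square grid minor of side $\Omega(w)$ \cite{RST,DH}.
\item A simple $K_6$-minor-free graph has at most $4$ times as many edges as vertices~\cite{Mad}.
\end{itemize}

Let $\nu_t(G)$ be the maximum number of vertex-disjoint connected subgraphs $H$ of $G$ with $\beta(H)\ge t$. A \emph{scale} is a number $t\in\{1,2,4,\dots\}$. Summing over all scales, define
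\[
 \Phi(G):=\sum_t t^3\,\nu_t(G).
\]
For a vertex set $C$, we write $N(C)$ for its set of neighbors outside $C$, and $\nu_t(C)$ for $\nu_t(G[C])$.

\section{Connection between elimination and grid minors}\label{S:packing}

\subsection{Work and packing}

We first show that $W$ and $\Phi$ are comparable. The arguments are variations on the classical analysis of nested dissection~\cite{HMR,LRT,Gil}. In particular, the use of sparsity to control the boundaries of the pieces comes from Gilbert and Tarjan~\cite{GT}.

\begin{lemma}\label{L:PhiW}
$\Phi(G)\le 11\,W(G)$ for every graph $G$.
\end{lemma}

\begin{proof}
Fix an optimal order and a subgraph $H$ with $\beta(H)\ge t$. The vertices of $H$ with $d(v)\le t/2$ induce a graph that has a tree decomposition with bags of size at most $t/2$. Since $\tw(H)+1\ge t$, at least $t/2$ vertices of $H$ have $d(v)>t/2$. Thus $t\,\nu_t(G)\le2\,\#\{v: t<2d(v)\}$. Multiplying by $t^2$ and summing over scales gives $\Phi(G)\le\frac{32}{3}W(G)$.
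\end{proof}

\begin{lemma}\label{L:WPhi}
$W(G)=O(\Phi(G))$ for every connected $K_6$-minor-free graph $G$. If $G$ is planar, an order attaining this bound can be found in polynomial time.
\end{lemma}

\begin{proof}
We order a connected vertex set $C$ recursively, starting with $C=V(G)$. We choose a nonempty set $Z\subseteq C$, eliminate each component of $G[C]-Z$ recursively, and then eliminate $Z$. Let $b=|N(C)|$, and let $t$, the \emph{scale of $C$}, be the largest scale with $\nu_t(C)\ge1$. Then $G[C]$ has a rooted tree decomposition with bags of size less than $4t$. The set $Z$ has two parts.

First take a lowest node such that the bags in its subtree cover a connected subgraph with $\beta\ge t$. Let $Z_1$ be its bag. Every component of $G[C]-Z_1$ is either covered by the subtree of a child or disjoint from that subgraph. So its value of $\nu_t$ is less than $\nu_t(C)$.

Next consider $G'=G[C\cup N(C)]$. A $g\times g$ grid minor of $G'$ contains $\lfloor g/5t\rfloor^2$ disjoint grid minors of side $5t$. Each of them uses more than $t$ vertices of $N(C)$, because $\tw(G[C])<4t$. Hence $g=O(t+\sqrt{tb})$, and so $\tw(G')=O(t+\sqrt{tb})$. Put $\delta=1/32$. By repeatedly cutting off a lowest subtree that covers more than $\delta b$ remaining vertices of $N(C)$, we find a union $Z_2$ of at most $1/\delta$ bags of $G'$ such that each component of $G'-Z_2$ has at most $\delta b$ vertices of $N(C)$.

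Let $Z=Z_1\cup(Z_2\cap C)$. Since $|Z_1\cup Z_2|\le\delta b+O(t)$, each component $K$ of $G[C]-Z$ satisfies
\[
 b_K:=|N(K)|\le2\delta b+O(t).
\]
Contracting the components with $b_K>8$ gives a bipartite minor whose other side is $Z\cup N(C)$. By sparsity, the sum of $b_K$ over these components is at most $8(|Z|+b)\le16b+O(t)$. Therefore
\[
 \sum_{K:\,b_K>8}b_K^3\;\le\;\bigl(16b+O(t)\bigr)\bigl(2\delta b+O(t)\bigr)^2\;\le\;\tfrac12b^3+O(t^3).
\]
There are at most $n$ recursive calls, and $b=0$ in the first one. Summing over all calls gives $\sum b^3=O(n+\sum t^3)$. Each vertex of $Z$ has $d(v)\le|Z|+b$, so the total work is also $O(n+\sum t^3)$.

Finally, fix a scale $t$. We claim that at most $\max\{0,2\nu_t(C)-1\}$ calls in the recursion subtree of $C$ have scale $t$. The numbers $\nu_t(K)$ of the children sum to at most $\nu_t(C)$, which proves the inductive step when $C$ has another scale. If $C$ has scale $t$, each of these numbers is also less than $\nu_t(C)$. Then the children contribute at most $2\nu_t(C)-2$, whether none, one, or several of the numbers are positive. This proves the claim, and so $\sum t^3\le2\Phi(G)$. Also $n=\nu_1(G)\le\Phi(G)$.

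For planar graphs, every step above takes polynomial time.
\end{proof}

\subsection{Disjoint squares}

A \emph{model} of the $\ell\times\ell$ grid in $G$ consists of disjoint trees $T_{ij}$ and one connecting edge for each grid edge. We always take the trees minimal. For $\ell\ge3$ the grid has a unique embedding in the sphere. So in a plane graph, $(\ell-1)^2$ faces of the model correspond to the unit squares of the grid, and their closures form a closed disk bounded by a cycle. We call the model together with this disk an \emph{$\ell$-square}. Squares are \emph{disjoint} if their disks are.

\begin{lemma}\label{L:squares}
There are constants $c>0$ and $t_0$ such that for every scale $t\ge t_0$, every plane graph $G$ has at least $\nu_t(G)/2$ disjoint $\lceil ct\rceil$-squares.
\end{lemma}

\begin{proof}
Let $\nu=\nu_t(G)\ge1$ and $\ell=\lceil ct\rceil$. For suitable constants, the grid theorem gives $\nu$ disjoint models of the $2\ell\times2\ell$ grid. Call a face of a model \emph{occupied} if it contains another model.

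The incidence graph between the models and the regions of the complement of their union is a tree. After deleting the regions that are leaves, its edges correspond to the occupied faces. Every remaining region has degree at least $2$, so there are at most $2\nu-2$ such edges. Hence at least half of the models have at most three occupied faces.

In each such model, one of the four $\ell\times\ell$ quadrants has no occupied unit face. Its disk meets no other model, so it lies inside an occupied face of each other model. The chosen disks are therefore disjoint.
\end{proof}

Let $\hat G$ be the second barycentric subdivision of a connected plane graph $G$ with $m\ge1$ edges. It is a simple triangulation of the sphere with $O(m)$ vertices, and it has $G$ as a plane minor.

\begin{lemma}\label{L:subdivide}
$\Phi(\hat G)=O(m+\Phi(G))$.
\end{lemma}

\begin{proof}
Each vertex $p$ of $\hat G$ lies in a unique vertex, open edge, or open face of $G$. The \emph{shadow} of $p$ is the set of vertices of $G$ in the closure of that cell. Each shadow is connected in $G$ and lies within distance $4$ of $p$ in $\hat G$. Adjacent vertices have intersecting shadows.

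Consider an $\ell$-square of $\hat G$ with disk $D$, and let $q=\lfloor\ell/10\rfloor-1$. Each tree $T_{ij}$ with $10\le i,j\le10q$ is surrounded by nine disjoint cycles of the model. They separate it from the exterior of $D$ and from all trees at least ten rows or columns away. Take the rows and columns numbered $10,20,\dots,10q$, restricted to this range of indices. The shadows of these rows are disjoint connected vertex sets of $G$ in $D$. The same holds for the columns, and each row shadow meets each column shadow.

The unions of one row shadow and one column shadow thus form a bramble of order at least $q$. So the vertices of $G$ in $D$ span a connected subgraph with $\beta\ge q/2$. By Lemma~\ref{L:squares}, there is a constant $a$ such that $\nu_t(\hat G)\le2\nu_{t/2^a}(G)$ for all large scales $t$. The remaining scales contribute $O(m)$.
\end{proof}

\section{From elimination orders to facial reductions}\label{S:upper}

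This section proves the upper bound.

\begin{theorem}\label{T:upper}
Every connected plane graph $G$ has a facial reduction of length $O(m+W(G))$, and such a reduction can be computed in polynomial time.
\end{theorem}

We work with a simple triangulation $T$ with at least four vertices and a fixed face $abc$. We cut the sphere into its triangles and glue them back together in an order derived from Gaussian elimination. Throughout the gluing, the graph inside each piece is kept small relative to the perimeter of the piece. Chang and Erickson~\cite{CE} also compress disks with short boundary, in their algorithm for homotopy moves.

\subsection{Clusters without holes}

An elimination order may create regions with holes, and such regions cannot be compressed. Minimal chordal completions remove this difficulty; see Bouchitt\'e, Mazoit, and Todinca~\cite{BMT} for their structure in planar graphs.

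\begin{lemma}\label{L:clusters}
There is a rooted tree of vertex sets of $T$, called \emph{clusters}, with root $V(T)\setminus\{a,b,c\}$ and with the following properties.
\begin{enumerate}\itemsep0pt
\item Each cluster $C$ and its complement both induce connected subgraphs.
\item The children of $C$ are the components of $T[C]-Z_C$, for some nonempty $Z_C\subseteq C$.
\item With $Q_C=Z_C\cup N(C)$, we have $\sum_C|Z_C|\,|Q_C|^2\le3W(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Inside the fill graph of an optimal order, choose an inclusion-minimal chordal graph $H\supseteq T$. Then $\tri(H)\le3W(T)$. Neighborhoods $N(\cdot)$ refer to $T$. We use two observations.

(i) If $Q$ is a clique of $H$ and $K$ is a component of $T-Q$, then every $H$-neighbor of $K$ lies in $K\cup N(K)$. Indeed, the union of $H[Q]$ and all the graphs $H[K\cup N(K)]$ contains $T$. It is chordal, being glued from chordal graphs along cliques. By minimality it equals $H$.

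(ii) If $K$ is connected in $T$ and $N(K)$ is a clique of $H$, then some vertex of $K$ is $H$-adjacent to all of $N(K)$. Indeed, eliminate $H[K\cup N(K)]$ without creating edges, ending with $N(K)$, and take the last vertex of $K$.

We maintain that $N(C)$ is a clique of $H$. The root satisfies this and property~1, because a face of a 3-connected plane graph does not separate it. Given $C$, use (ii) to find a maximal clique $Q_C$ of $H$ that contains $N(C)$ and a vertex of $C$. By (i), $Q_C\subseteq C\cup N(C)$. Set $Z_C=Q_C\cap C$.

Let $K$ be a child of $C$. Then $N(K)\subseteq Q_C$, and the inclusion is strict by (ii) and maximality. Pick $u\in Q_C\setminus N(K)$, and let $K'\ne K$ be its component in $T-N(K)$. Since $u$ is $H$-adjacent to all of $N(K)$, observation (i) gives $N(K')=N(K)$. So $K'\cup N(K)$ is connected, and hence so is $T-K$.

The sets $Z_C$ are disjoint, and every triple in $Z_C\times Q_C\times Q_C$ is counted by $\tri(H)$. This proves property~3.
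\end{proof}

\subsection{Gluing polygons}

Cut the sphere along all edges of $T$. We reglue the edges one at a time, so that every piece is always a \emph{polygon}: an abstract closed disk whose sides are copies of unglued edges. Different corners of a polygon may be copies of the same vertex. There are two operations.
\begin{itemize}\itemsep0pt
\item A \emph{join} glues two different polygons along one side.
\item A \emph{fold} glues the last unglued edge at some vertex $z$. The two copies of this edge are consecutive sides of one polygon, and $z$ becomes an interior point.
\end{itemize}
The triangle $abc$ is never glued to anything. The boundary of any nonempty proper set of triangles contains a cycle, so each polygon has $k\ge3$ corners. Its \emph{weight} is $\kappa=k-2\ge1$. A join adds weights, and a fold lowers the weight by $2$. The \emph{price} of a join of weights $\kappa_1$ and $\kappa_2$ is $\kappa_1\kappa_2(\kappa_1+\kappa_2)$. The price of folding a polygon of weight $\kappa$ is $\kappa^2$.

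\begin{lemma}\label{L:schedule}
All edges except $ab$, $bc$, and $ca$ can be glued by joins and folds of total price $O(W(T))$.
\end{lemma}

\begin{proof}
Process the clusters from the leaves up. At cluster $C$ we glue all remaining edges with an end in $C$. Clusters that are not nested are nonadjacent, so they meet no common triangle.

First perform joins along such edges as long as possible. Since $C$ is connected, the triangles meeting $C$ then form one polygon. We claim that the unglued edges with an end in $C$ form a forest once $V(T)\setminus C$ is identified to a point. Otherwise, since $T-C$ is connected, one of them lies on a cycle of $T$ that uses no glued edge with an end in $C$. The two triangles at that edge lie on opposite sides of the cycle, so they cannot belong to the same polygon, a contradiction.

While this forest has an edge, it has a leaf $z\in C$, and we fold at $z$. Edges with an end in a child cluster are already glued, so $z\in Z_C$. For the same reason, every side of the polygon has both ends in $Q_C$. By planarity the polygon has at most $6|Q_C|$ sides. The folds therefore have total price at most $36\sum_C|Z_C|\,|Q_C|^2=O(W(T))$.

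Now consider the sum of $\kappa^3$ over all polygons. A join raises it by three times its price, and a fold lowers it by at most six times its price. The sum starts above $2$ and ends at $2$. So the joins cost at most twice as much as the folds.
\end{proof}

\subsection{Compressing patches}

The only explicit transformations we need are in the following lemma. The procedure is Truemper's grid reduction~\cite{Tru}. Goranci, Henzinger, and Peng~\cite{GHP} use a similar procedure with many terminals to construct sparsifiers.

\begin{lemma}\label{L:grid}
Let $M\ge k\ge2$. The $M\times M$ grid can be turned into the $k\times k$ grid by $O(M^3)$ facial transformations that remove neither the outer face nor any of the first $k$ vertices of the top row.
\end{lemma}

\begin{proof}
Let $(i,j)$ be the vertex in row $i$ from the top and column $j$ from the left. Suppose there is an extra diagonal from $(i,j)$ to $(i+1,j+1)$. It forms a triangular face with the \emph{pivot} $z=(i+1,j)$. Apply $\DY$ to this face. If $z$ now has degree $3$, apply $\YD$ at $z$. This restores the grid and moves the diagonal one step down and to the left. If $z$ has smaller degree, remove it by a series or leaf reduction. This restores the grid without the diagonal. So a diagonal disappears after $O(M)$ steps.

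Let $M>k$. Remove the last column from top to bottom. Suppressing its top vertex creates a diagonal, which we remove as above; its final vertex is a leaf. No pivot lies in the top row. Then remove the last row by the transposed procedure. Now each pivot $(i,j)$ has $i+j\ge M+1$, so it is not a protected vertex. We have lowered $M$ by one in $O(M^2)$ steps.
\end{proof}

A \emph{patch} in a polygon is a connected plane graph that meets the boundary exactly in the corners, which are vertices called \emph{terminals}. The patch has \emph{size $s$} if it is given, through an orientation-preserving homeomorphism from the polygon to a rectangle, as a union of $s$ horizontal and vertical segments. The vertices are the endpoints and intersection points. The segments that end at terminals are the \emph{leads}. To \emph{enlarge} a graph in a polygon is to replace it by a patch that contains it as a plane minor with the same terminals.

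\begin{lemma}\label{L:patch}
Patches can be updated as follows.
\begin{enumerate}\itemsep0pt
\item After a join of polygons with weights $\kappa_1\ge\kappa_2$ and patches of sizes $s_1$ and $s_2$, the union of the patches can be enlarged to a patch of size $s_1+s_2+O(\kappa_2)$.
\item After a fold, a patch of size $s$ can be enlarged to a patch of size $s+O(1)$.
\item A patch of size $s$ with $k$ terminals can be \emph{rebuilt} as a patch of size $2k$, by one enlargement and $O(s^3)$ facial transformations.
\end{enumerate}
\end{lemma}

\begin{proof}
Expanding the rectangle and prolonging the leads does not change the size.

For a join along a side $uv$, expand the first rectangle. Place a small copy of the second patch between the prolonged leads of $u$ and $v$. Connect its terminals $u$ and $v$ to those leads, and its other terminals to the new boundary, by disjoint paths of $O(1)$ segments each. Contracting the added paths and lead extensions recovers the union of the two patches.

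For a fold at a corner $z$ between corners $u'$ and $u''$, expand the rectangle and prolong all leads except those of $z$ and $u''$. Connect $u''$ to the lead of $u'$ by a path of $O(1)$ segments that passes outside $z$.

To rebuild, reroute the terminals by disjoint paths of $O(1)$ segments each, so that the leads end on the top side and lie to the left of all other vertices. Draw the horizontal and vertical line through every non-terminal vertex, and add rows or columns to get a square grid. Its side is $O(s)$, since $k\le2s$, and the leads are attached to the first $k$ vertices of its top row. Lemma~\ref{L:grid} leaves $k$ rows and $k$ prolonged columns.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:upper}]
Let $T=\hat G$. In each triangle of $T$, place a $3\times3$ grid with three leads. This patch has size $6$ and contains a triangle on its terminals as a plane minor. So the union of all patches is a plane graph with $T$ as a minor.

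Follow the joins and folds of Lemma~\ref{L:schedule}, updating the patches by Lemma~\ref{L:patch}. Whenever a polygon of weight $\kappa$ has a patch of size $s>12\kappa$, rebuild it. The new size is $2\kappa+4\le6\kappa<s/2$. By Lemma~\ref{L:minor}, an enlargement cannot decrease $X_f$ of the union of the patches. At the end this union has bounded size, so it can be reduced in $O(1)$ steps. Therefore $X_f(T)$ is at most the total cost of rebuilding, plus $O(1)$.

Consider the sum of $s^3$ over all patches. It starts at $O(|V(T)|)$. Before each join or fold, all patches satisfy $s\le12\kappa$. So a join raises the sum by $O(\kappa_2\kappa_1^2)$ and a fold raises it by $O(\kappa^2)$. In both cases this is at most a constant times the price. A rebuild costs $O(s^3)$ and lowers the sum by at least $\frac78s^3$. Hence $X_f(T)=O(W(T))$. Lemmas~\ref{L:minor}, \ref{L:WPhi}, \ref{L:subdivide}, and~\ref{L:PhiW} now give
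\[
 X_f(G)\le X_f(\hat G)=O(W(\hat G))=O(\Phi(\hat G))=O(m+\Phi(G))=O(m+W(G)).
\]

For the algorithm, use the order from Lemma~\ref{L:WPhi} in place of an optimal one. A minimal chordal completion inside its fill graph is found by deleting fill edges one at a time while preserving chordality~\cite{RTL}. The remaining constructions are explicit. We maintain the current version of $G$ as a plane minor of the union of the patches, and simulate each transformation by Lemma~\ref{L:minor}.
\end{proof}

\section{A volume lower bound}\label{S:volume}

We prove the facial lower bound for a slightly stronger process, which is needed in Section~\ref{S:arbitrary}. A \emph{surgery sequence} acts on a collection of connected plane graphs, each on its own sphere. A step is either a facial transformation of one member or a \emph{cut}. A cut splits one member along a cycle with three vertices into two members, each of which keeps the cycle as the boundary of a new face. Let $S(G)$ be the least number of steps that turn $\{G\}$ into a collection of single vertices. Clearly $S(G)\le X_f(G)$.

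\begin{theorem}\label{T:volume}
$\Phi(G)=O(n+S(G))$ for every connected plane graph $G$ with $n$ vertices.
\end{theorem}

The proof adapts Gromov's method for bounding filling volumes by Lipschitz maps~\cite{Gro}. It rests on the fact that facial transformations create no shortcuts, which Cossarini~\cite{Cos} used to study filling areas.

\subsection{The history graph}

Fix a surgery sequence for $G$. Call vertices and faces \emph{cells}. A facial transformation removes one cell, adds one cell, or exchanges one cell for a new one. All other cells keep their names. A cut adds two faces, and both copies of each vertex on the cycle keep the name of that vertex.

The \emph{history graph} $\Gamma$ has one node for each name. It joins a vertex to a face if they are ever incident. Let $d_\Gamma$ be its distance function, and let $R\subseteq\Gamma$ be the vertex-face incidence graph of $G$. The \emph{depth} of a node is its distance from $R$.

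\begin{lemma}\label{L:isometric}
Any two nodes of $R$ have the same distance in $\Gamma$ as in $R$.
\end{lemma}

\begin{proof}
Build $\Gamma$ step by step. No step creates an incidence between two old cells. A new face is incident to at most three old vertices, any two of which already share a face. A new vertex is incident to at most three old faces, any two of which already share a vertex. Adding a node whose neighbors are pairwise at distance at most $2$ changes no existing distance.
\end{proof}

For the $i$th step, choose an endpoint $p_i$ of an edge involved in that step. All cells incident to the edges involved, before or after the step, lie within distance $3$ of $p_i$.

\subsection{Charging steps to squares}

\begin{proof}[Proof of Theorem~\ref{T:volume}]
Fix a shortest surgery sequence. Distances in $\mathbb R^3$ are measured in the maximum norm.

Consider an $(L+1)$-square of $G$ with disk $D$, where $L$ is large. Map $D$ onto $[0,L]^2$ by contracting the trees of the model to lattice points and sending its unit faces to unit squares. Compose this with a Lipschitz map from $[0,L]^2$ to the boundary of the cube $[0,L]^3$ that collapses the boundary of the square to the origin and is a homeomorphism elsewhere. We obtain the latter map by scaling one fixed map, so its Lipschitz constant does not depend on $L$. Send the exterior of $D$ to the origin. The result is a map $f$ of degree $\pm1$ from the sphere to the boundary of the cube. Each face of $G$ lies in a face of the model, so $f$ varies by at most an absolute constant $\Lambda$ on each closed face of $G$.

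Represent each face of $G$ by an interior point. Then $f=(f_1,f_2,f_3)$ is $\Lambda$-Lipschitz on $R$. Define $F\colon V(\Gamma)\to\mathbb R^3$ by
\[
 F_j(p)=\max\Bigl\{0,\ \max_{q\in R}\bigl(f_j(q)-\Lambda\,d_\Gamma(p,q)\bigr)\Bigr\}.
\]
This map is $\Lambda$-Lipschitz, and it agrees with $f$ on $R$ by Lemma~\ref{L:isometric}. We \emph{charge} step $i$ to the square if $F(p_i)\in[L/4,3L/4]^3$.

\medskip\noindent\emph{The square receives $\Omega(L^3)$ charges.}
At any time, each side of each edge determines a triangle, whose corners are the two endpoints and the face on that side. These triangles tile the spheres of all members that have edges. Mapping them affinely by $F$ gives a 2-cycle modulo~$2$ in $\mathbb R^3$. Initially this piecewise affine map is within distance $\Lambda$ of $f$. So the cycle has odd winding number around every point of $[L/3,2L/3]^3$. At the end the cycle is empty.

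Step $i$ changes the cycle by a cycle lying within distance $3\Lambda$ of $F(p_i)$. It therefore changes winding numbers only in a cube of side $6\Lambda$ around that point. These small cubes must cover $[L/3,2L/3]^3$ up to a null set, so $\Omega(L^3)$ of them meet it. If $L\ge36\Lambda$, all the corresponding steps are charged.

\medskip\noindent\emph{Charged steps have depth $\Theta(L)$.}
Let step $i$ be charged. The point $F(p_i)$ is at distance at least $L/4$ from the boundary of the cube, which contains $F(R)$. So $p_i$ has depth at least $L/4\Lambda$. Also $F_1(p_i)>0$, so some $q\in R$ satisfies
\begin{equation}\label{E:near}
 \Lambda\,d_\Gamma(p_i,q)<f_1(q)\le L.
\end{equation}
Hence $p_i$ has depth less than $L/\Lambda$.

\medskip\noindent\emph{No step is charged to two disjoint squares.}
Suppose step $i$ is also charged to a disjoint square with disk $D'$ and map $f'$. Let $q'$ be the node given by~\eqref{E:near} for that square. Then $q$ is interior to $D$ and $q'$ is interior to $D'$. A shortest path in $R$ from $q$ to $q'$ passes through a vertex on the boundary of $D$, where $f$ and $f'$ both vanish. By Lemma~\ref{L:isometric},
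\[
 f_1(q)+f'_1(q')\le\Lambda\,d_\Gamma(q,q')\le\Lambda\,d_\Gamma(p_i,q)+\Lambda\,d_\Gamma(p_i,q'),
\]
which contradicts~\eqref{E:near}.

\medskip
Now use the squares of Lemma~\ref{L:squares} at all large scales. A step is charged at most once per scale, and its depth confines its charges to $O(1)$ scales. So the large scales contribute $O(S(G))$ to $\Phi(G)$. The other scales contribute $O(n)$.
\end{proof}

\section{Arbitrary electrical transformations}\label{S:arbitrary}

An arbitrary reduction can change the embedding or leave the class of planar graphs. We first pass to 3-connected graphs, then replace the reduction by one that stays planar, and finally simulate that reduction by a surgery sequence.

\subsection{Three-connected components}

The \emph{boundary} of an edge set is the set of vertices it shares with the remaining edges. Splitting a graph along boundaries of size at most $2$ yields a well-defined multiset of simple 3-connected minors, its \emph{3-connected components}~\cite{Tut}; we discard cycles and bonds. In such a split, a side receives a new edge between two boundary vertices if the other side contains a path between them. Let $X_3(G)$ be the sum of $X(H)$ over the 3-connected components $H$ of $G$.

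\begin{lemma}\label{L:components}
$X_3(G)=O(X(G))$ whenever $X(G)$ is finite.
\end{lemma}

\begin{proof}
It suffices to show that one transformation changes $X_3$ by $O(1)$. Degree-one and series-parallel reductions do not change it. So let $G$ and $G'$ differ by exchanging a $Y$ and a $\Delta$. Call the three exchanged edges in either graph \emph{special}.

Suppose a nonempty set $A$ of non-special edges has at most one boundary vertex, or has two boundary vertices and at least two edges. Its boundary is the same in $G$ and $G'$, and the exchange does not affect whether the other edges connect two boundary vertices. Splitting off $A$ therefore lowers $X_3(G)$ and $X_3(G')$ by the same amount. It leaves two smaller connected graphs that differ by the same exchange. By induction we may assume that there is no such set.

If an edge set contains exactly one special edge, removing that edge does not increase the size of its boundary. So a set with at most two boundary vertices and at most one special edge contains at most one non-special edge. In particular, every partition of the edges with at most two boundary vertices has a side with at most two edges.

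If $G$ has no 3-connected component, it has branchwidth at most $2$. A balanced separation then shows that it has at most six edges. Otherwise, let $H$ be a 3-connected component. The graph $G$ arises from $H$ by replacing each edge with an edge set that has two boundary vertices. The complement of each such set has at least five edges, and hence at least two special edges. So each set is a single edge, except for at most three sets with two edges. Thus $H$ is the only component, and $G$ is within three transformations of $H$.

In both cases $|X_3(G)-X(G)|=O(1)$. The same holds for $G'$, and $|X(G)-X(G')|\le1$.
\end{proof}

\subsection{Staying in the plane}

A simple 3-connected planar graph has a unique embedding in the sphere, and one of its triangles bounds a face if and only if its vertices do not separate the graph.

\begin{lemma}\label{L:steps}
Let $G\ne K_4$ be simple, planar, and 3-connected. One of the following operations produces a simple, planar, 3-connected graph $G'$ with $X(G')<X(G)$.
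\begin{itemize}\itemsep0pt
\item[(Y)] Delete a vertex of degree $3$ and make its neighbors pairwise adjacent.
\item[(F)] Apply $\DY$ to a facial triangle and suppress the vertices of degree $2$.
\item[(N)] Delete one edge of a non-facial triangle.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the first step of a shortest reduction. It does not add an edge, since $G$ would be a minor of the result. No degree-one or series-parallel reduction applies to $G$. So the step is $\YD$ or $\DY$. By Lemma~\ref{L:minor}, we may take for $G'$ any connected minor of the result.

After $\YD$, deleting parallel edges gives (Y). A 2-cut of this graph would be a 2-cut of $G$, so it is 3-connected. Case (F) is the planar dual of case (Y). After $\DY$ on a non-facial triangle $abc$, contract the new vertex into $a$. This gives $G-bc$. That graph has three internally disjoint paths from $b$ to $c$: one through $a$, and one on each side of the triangle. So it is 3-connected.
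\end{proof}

\subsection{Moving separating triangles}

Operation (N) merges two faces and so can create shortcuts. To avoid this we keep the separating triangle and cut along it. The following structure records the cuts.

Consider a tree decomposition of a simple 3-connected graph $G$ in which the bags at the ends of each tree edge share exactly three vertices, the \emph{adhesion} of that edge. The \emph{torso} of a node is the simple graph induced by its bag, with each incident adhesion completed to a triangle. A vertex is \emph{strictly} on one side of a tree edge if all its bags are on that side. We call the decomposition a \emph{layout} if
\begin{itemize}\itemsep0pt
\item each torso is drawn in a sphere, with distinct faces \emph{assigned} to the incident tree edges, each bounded by the corresponding adhesion; and
\item each side of each tree edge has a strict vertex.
\end{itemize}

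Gluing the torsos along their assigned faces gives a plane graph that contains $G$. Every unassigned face is a face of this graph. Since adhesions are cliques in the torsos, a vertex set that separates a torso also separates $G$. So torsos with at least four vertices are 3-connected. Moreover, since $G$ is 3-connected, each vertex of an adhesion has a $G$-neighbor strictly on each side.

Each of the following changes to a torso takes $O(1)$ facial transformations.
\begin{itemize}\itemsep0pt
\item \emph{Removal}: Delete a vertex of degree $3$ and make its neighbors pairwise adjacent. This is $\YD$ followed by parallel reductions. They are facial, because in a 3-connected plane graph every triangle through a vertex of degree $3$ bounds a face.
\item \emph{Insertion}: Put a vertex into a triangular face, join it to the corners, and delete any chosen sides of the triangle. To do this, double the sides to be kept and apply $\DY$.
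\end{itemize}
In each insertion below, we keep exactly those sides that are edges of the current graph or lie in a current adhesion at that node.

A layout is \emph{tidy} if it has one node or all its leaf bags have at least five vertices. Then each side of each tree edge has at least two strict vertices. A leaf with four vertices can be merged into its neighbor. The torso of the neighbor changes by an insertion, and we reduce the leftover $K_4$ in $O(1)$ steps. So any layout can be tidied at a cost of $O(1)$ per deleted node.

The next lemma moves a vertex out of arbitrarily many adhesions at constant cost.

\begin{lemma}[Sliding Lemma]\label{L:slide}
In a tidy layout, let $u$ and $v$ be adjacent vertices of $G$. Call a tree edge \emph{$u$-critical} if its adhesion contains $v$, and $u$ is the only $G$-neighbor of $v$ strictly on one of its sides. Then $O(1)$ facial transformations of the torsos produce a layout on the same tree in which $u$ replaces $v$ in all $u$-critical adhesions. The other tree edges keep their adhesions and their strict vertices.
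\end{lemma}

\begin{proof}
Assume that a $u$-critical edge exists. Let $T_v$ be the subtree of nodes whose bags contain $v$. Each leaf of $T_v$ contains a $G$-neighbor of $v$ that lies in no other bag of $T_v$. So on the side of a $u$-critical edge that contains $u$, the tree $T_v$ has only one leaf, namely the unique node $x_0$ of $T_v$ that contains $u$. This part of $T_v$ is a path, and all its edges are $u$-critical. Thus the $u$-critical edges form a path $x_0x_1\cdots x_r$.

Delete $v$ from the bags of $x_0,\dots,x_{r-1}$, and add $u$ to the bags of $x_1,\dots,x_r$. The edge $uv$ is now covered at $x_r$. No other neighbor of $v$ is strictly on the $x_0$-side of $x_{r-1}x_r$, so the other edges at $v$ remain covered. We get a tree decomposition with the stated adhesions. Each side loses at most the strict vertex $u$, so it keeps at least one. It remains to update the torsos along the path.

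At $x_0$, the neighbors of $v$ in the torso are $u$ and the other two vertices of the adhesion of $x_0x_1$. The torso changes by the removal of $v$, and we assign the new triangular face to $x_0x_1$.

At $x_j$ with $0<j<r$, every $G$-neighbor of $v$ in the old bag lies in the adhesion of $x_jx_{j+1}$, because that edge is $u$-critical. Every $G$-neighbor of $u$ in the old bag lies in the adhesion of $x_{j-1}x_j$, because $u$ was strictly on its other side. So the old torso edges at $v$ and the new torso edges at $u$ are exactly those supplied by these two adhesions. The new torso is the old one with $v$ renamed $u$, and no transformation is needed.

At $x_r$, the torso changes by the insertion of $u$ into the face assigned to $x_{r-1}x_r$. We assign to that edge the new face opposite $v$.
\end{proof}

\begin{lemma}\label{L:simulate}
$S(G)=O(X(G))$ for every simple 3-connected planar graph $G$.
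\end{lemma}

\begin{proof}
By Lemma~\ref{L:steps}, at most $X(G)$ operations (Y), (F), and (N) turn $G$ into $K_4$. We maintain a layout of the current graph, starting with a single node, and a surgery sequence whose members with edges are the torsos. We tidy the layout after every operation and every slide. It suffices to show that, apart from tidying, each operation takes $O(1)$ steps and creates at most one node. Tidying then costs $O(X(G))$ in total. At the end there is one torso, $K_4$, which we reduce in $O(1)$ steps.

\medskip\noindent\emph{Operation (Y) at $v$.}
If an adhesion contains $v$, then one of its sides has exactly one strict neighbor $u$ of $v$, since $v$ has degree $3$. Apply Lemma~\ref{L:slide}. Afterward no edge is $u$-critical, and further slides at $v$ and tidying do not change this. So after at most three slides, $v$ lies in a single bag. Its torso changes by a removal. Any other bag containing two neighbors of $v$ contains both in an adhesion, so no other torso changes. By tidiness, every side keeps a strict vertex.

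\medskip\noindent\emph{Operation (F) on $abc$.}
Suppose $a$ has degree $3$, with third neighbor $a'$. The adjacent vertices $b$ and $c$ are never strictly on opposite sides of a tree edge. So for each adhesion containing $a$, one side has $a'$ as the only strict neighbor of $a$. One slide removes $a$ from all adhesions, and it adds only $a'\notin\{a,b,c\}$ to them. Treat $b$ and $c$ in the same way if they have degree $3$.

The triangle $abc$ does not separate $G$. So it is not an adhesion, and it bounds an unassigned face of the unique torso containing it. Perform an insertion in this face and suppress the corners that had degree $3$ in $G$. As before, no other torso changes. A side that loses a strict vertex gains the new vertex.

\medskip\noindent\emph{Operation (N) on $abc$, deleting $bc$.}
If $abc$ is not an adhesion, it lies in a unique torso. It does not bound a face there, since that face would be unassigned and hence a face of $G$. Cut the torso along $abc$, which splits its node in two. Both parts have a vertex outside $abc$, so we again have a layout. Now $abc$ is an adhesion, and every bag containing $b$ and $c$ contains both in an adhesion. Deleting $bc$ from $G$ therefore changes no torso.
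\end{proof}

\subsection{Back to Gaussian elimination}

\begin{theorem}\label{T:main}
For every connected plane graph $G$ with $m\ge1$ edges, the four quantities
\[
 X(G),\qquad X_f(G),\qquad m+W(G),\qquad m+\Phi(G)
\]
are within absolute constant factors of one another.
\end{theorem}

\begin{proof}
By Theorem~\ref{T:upper} and Lemmas~\ref{L:PhiW} and~\ref{L:WPhi}, and since $m\le X(G)\le X_f(G)$, it remains to show that $W(G)=O(X(G))$. For each 3-connected component $H$, Lemma~\ref{L:WPhi}, Theorem~\ref{T:volume}, and Lemma~\ref{L:simulate} give
\[
 W(H)=O(\Phi(H))=O(|V(H)|+S(H))=O(X(H)).
\]
The simple graph underlying $G$ is contained in a graph glued along vertices and edges, in a tree-like way, from the components $H$ and $O(m)$ cliques of size at most $3$. Gluing chordal completions of these pieces gives a chordal graph. By~\eqref{E:tri} and Lemma~\ref{L:components},
\[
 W(G)=O\Bigl(m+\sum_HW(H)\Bigr)=O(m+X_3(G))=O(X(G)).\qedhere
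\]
\end{proof}

\begin{corollary}
Given a connected planar graph with any embedding, one can compute in polynomial time a facial reduction whose length is within a constant factor of the shortest reduction by arbitrary electrical transformations.
\end{corollary}

For simple planar graphs $\nu_t(G)=O(n/t^2)$, and only scales $t=O(\sqrt n)$ occur. So Theorem~\ref{T:main} recovers the $O(n^{3/2})$ bound of~\cite{ACF} for graphs without terminals. Applied to the square grid, it shows that this bound cannot be improved by any kind of electrical transformation.

The theorem also gives a lower bound for all graphs.

\begin{corollary}\label{C:general}
Every connected graph $G$ of treewidth $w\ge1$ satisfies $X(G)=\Omega(t^3\nu_t(G))$ for every scale $t$. Consequently $X(G)=\Omega(w^3)$ and $X(G)=\Omega\bigl(W(G)/\log(w+1)\bigr)$.
\end{corollary}

\begin{proof}
We may assume that $X(G)$ is finite, so that $G$ has no $K_6$ minor. For bounded $t$ the claim follows from $X(G)\ge m$. For large $t$, the graph contains $\nu_t(G)$ disjoint grid minors of side $\Omega(t)$. Since $G$ is connected, it has a connected minor consisting of these grids joined by bridges. That minor is planar, so Theorem~\ref{T:main} and Lemma~\ref{L:minor} give the first claim. The largest scale with $\nu_t(G)>0$ is $\Theta(w)$, so $\Phi(G)$ has $O(\log(w+1))$ nonzero terms. Lemma~\ref{L:WPhi} completes the proof.
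\end{proof}

\section{Open problems}

Does $X(G)\asymp m+W(G)$ hold for every graph that has a reduction? Corollary~\ref{C:general} gives the lower bound up to a logarithmic factor. In the other direction, we do not even know that every such graph has a reduction of polynomial length.

Our lower bounds remain valid when some vertices are terminals that may not be deleted, as long as the target graph has bounded size. Our upper bound does not handle a terminal in the interior of a patch. For facial transformations this limitation is real, because two terminals can force $\Omega(n^2)$ steps~\cite{CCE}. We expect that $O(m+W(G))$ planarity-preserving transformations suffice for two terminals.

Finally, we have made no attempt to optimize constants. What is the supremum of $X_f(G)/X(G)$ over plane graphs, and how closely can either quantity be approximated in polynomial time?

\end{document}
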